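# Phonon transmittance of a disordered interface beyond the mosaic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the phonon transmittance of a plane of random masses in a scalar square or cubic lattice departs from the mosaic model. For mass spread $\sigma$ and frequency $\omega$, the departure is controlled by a length $\ell\sim1/(\sigma^2\omega^3)$, much longer than the wavelength. We prove that as $\sigma\omega\to0$ it is given by a scaling function of $\ell/\xi$, where $\xi$ is the correlation length. This function contains all orders of multiple scattering, and we obtain it explicitly for a Poisson mosaic. For two atomic species below the van Hove frequency, the transmittance in this regime rises monotonically as $\xi$ decreases if and only if the heavy species covers at least half of the interface. Otherwise it has a minimum at finite $\xi$, below the mosaic value.

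## I. Introduction

Heat leaves a layered device mainly as phonons, and the lateral structure of its interfaces helps to decide how many get through. Acoustic mismatch theory [1] and the lattice dynamics of ideal boundaries [2] ignore this structure. The diffuse mismatch model [3] assumes scattering so strong that its details no longer matter.

Perturbation theory of a continuum [4] showed that the correlation length $\xi$ of the disorder is important. Fagas *et al.* [5] computed the transmittance of a plane of random masses numerically. They found that below the van Hove frequency it grows as $\xi$ decreases. They explained the correlated case by a mosaic model, in which each grain transmits like an infinite uniform layer, and proposed that this applies once $\xi$ exceeds the wavelength. The contribution of grain boundaries and grain sizes was left uncalculated.

Later phonon studies have been mainly numerical or of lowest order in the disorder [6–8]. Maznev [7] found that scattering by a rough elastic surface peaks at an intermediate $\xi$. That peak comes from mode conversion and is absent in his scalar model. In radio physics, multiple scattering at grazing incidence has been treated by ground-wave integral equations for a prescribed path [9], and by a truncated Dyson equation for a random surface [10]. The length $\ell$ below is the analogue of the scale of Sommerfeld's numerical distance in that theory.

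Our aim is to calculate the correction to the mosaic model without truncation, and to use it to decide when the trend reported in Ref. [5] holds. Theorem 1 reduces the correction to a one-dimensional problem for a general bounded stationary mass field. Theorem 2 solves that problem for a Poisson mosaic with any mass distribution. Theorem 3 gives the criterion for two species. We know of no earlier derivation of these results.

## II. Details of the model

We consider the scalar nearest-neighbour lattice in $n+1$ dimensions, with $n=1$ or $2$. The springs, the lattice spacing and the lead masses equal one. Sites are labelled $(x,j)$, with periodic boundary conditions of period $N$ in the $n$ lateral coordinates $j$. On the plane $x=0$ the masses are

$$M_j=1+\sigma\chi(j/\xi). \tag{1}$$

Here $\chi$ is a stationary random field on $\mathbb R^n$ with zero mean, unit variance and $|\chi|\le m$. Its covariance is $\int e^{ip\cdot y}S(dp)$, and we assume only that

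$$\int\ln(2+|p|)\,S(dp)<\infty. \tag{2}$$

This covers the Gaussian-correlated field of Ref. [5], once it is clipped to keep the masses positive, and the mosaics of Sec. V. The value $\xi=\infty$ means a uniform layer of random mass $1+\sigma\chi(0)$.

We fix $\omega_1<2$ and take $0<\omega\le\omega_1$, so that $\omega$ lies below the first van Hove frequency. For a lateral wavevector $k$ put

$$\lambda(k)=\sum_{i=1}^n2(1-\cos k_i),\qquad \varepsilon=\sigma\omega^2,\qquad \delta(k)=\frac{(\lambda-\omega^2)(\lambda-\omega^2+4)}{\varepsilon^2}. \tag{3}$$

A channel is open when $\delta<0$. The grazing channels form the set $\mathcal K=\{\lambda=\omega^2\}$. On $\mathcal K$ we define the vector

$$\ell(k)=\nabla\delta=4\nabla\lambda/\varepsilon^2 .$$

Since $\lambda(4-\lambda)\le|\nabla\lambda|^2\le4\lambda$, its length is of order $1/(\sigma^2\omega^3)$.

For $\operatorname{Im}z\le0$, the symbol $\sqrt z$ denotes the root with $\operatorname{Re}\sqrt z\ge0\ge\operatorname{Im}\sqrt z$. We set $\zeta(k)=\sqrt{\delta(k)}$, so that $\zeta=-i|\zeta|$ on open channels.

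## III. S-matrix and interfacial transmittance

The normal wavenumber $q$ obeys $2\cos q=2+\lambda-\omega^2$, and $-2i\sin q=\varepsilon\zeta$. If the incident amplitudes are $a$, matching the lead solutions gives $(\zeta-\chi)\psi=\zeta a$ for the displacement $\psi$ of the interface. Here $\zeta$ is diagonal in $k$ and $\chi$ is diagonal in $j$.

Let $P$ project on the open channels and put $B=P|\zeta|^{1/2}$. Allowing an auxiliary absorption $\eta\ge0$, we define

$$G_\eta=(\zeta-\chi-i\eta)^{-1},\qquad t_\eta=-iBG_\eta B. \tag{4}$$

The physical Green function and flux-normalized transmission matrix are $G=G_0$ and $t=t_0$.

Any null vector of $\zeta-\chi$ is annihilated by $B$ and by the adjoint of $\zeta-\chi$. Hence $t$ is always defined, and it is continuous under a constant shift of $\chi$. An arbitrarily small shift makes $\zeta-\chi$ invertible almost surely, so at fixed $N$ we may assume that $G$ exists.

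Real and imaginary parts of operators are taken in the Hermitian sense. From Eq. (4),

$$\operatorname{Im}G_\eta=G_\eta^\dagger(B^2+\eta)G_\eta=G_\eta(B^2+\eta)G_\eta^\dagger. \tag{5}$$

It follows that

$$\|G_\eta\|\le\eta^{-1},\qquad\|t_\eta\|\le1,\qquad\|G_\eta B\|\le\eta^{-1/2},\qquad t^\dagger t=\operatorname{Re}t=B(\operatorname{Im}G)B. \tag{6}$$

The last identity is the current conservation relation used for electrons in Ref. [11].

We study the mean transmittance per interface site, $\mathcal T_\xi=N^{-n}\,\mathbb E\operatorname{Tr}t^\dagger t$, as $N\to\infty$. All statements hold for every limit point. Dividing by the fraction of open channels, which is of order $\omega^n$, gives the angle average $\langle T\rangle_\xi$ of Ref. [5]. The mosaic model is

$$\mathcal T_\infty=\int_{\delta<0}\frac{dk}{(2\pi)^n}\,\mathbb E\,\frac{|\delta|}{|\delta|+\chi^2}. \tag{7}$$

## IV. Phonon transmittance at large correlation lengths

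Let $\mathcal H$ be the space of square-integrable functionals of the field $\chi$. Translations act on it as a unitary group $e^{iy\cdot D}$. Let $\chi_0$ denote multiplication by $\chi(0)$. For $b\in\mathbb R^n$ and $\eta>0$ define

$$\mathcal G_\eta(\delta,b)=\Big\langle1,\big(\sqrt{\delta+b\cdot D}-\chi_0-i\eta\big)^{-1}1\Big\rangle, \tag{8}$$

$$I(b;L,\eta)=\int_0^{L^2}\sqrt y\,\operatorname{Im}\big[\mathcal G_\eta(-y,0)-\mathcal G_\eta(-y,b)\big]\,dy. \tag{9}$$

These depend only on the section of $\chi$ along a line parallel to $b$. They are even in $b$, because transposition sends $D$ to $-D$.

**Theorem 1.** *The limit $f(b)=\lim_{L\to\infty}\lim_{\eta\to0}I(b;L,\eta)$ exists. For every $c>0$, as $\sigma\omega\to0$,*

$$\mathcal T_\infty-\mathcal T_\xi=\frac1{(2\pi)^n}\int_{\mathcal K}f(\ell/\xi)\,\frac{d\mathcal K}{|\ell|}+o(\sigma^2\omega^{n+2}), \tag{10}$$

*uniformly for $0<\omega\le\omega_1$ and $\xi\ge c/(\sigma^2\omega^3)$. Here $d\mathcal K$ is counting measure for $n=1$ and arc length for $n=2$.*

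The limit includes weak disorder at fixed frequency, and low frequency at fixed disorder. For the square lattice, with $2(1-\cos k_0)=\omega^2$, the main term is

$$\frac{f(\ell/\xi)}{\pi\ell},\qquad\ell=\frac{8\sin k_0}{\sigma^2\omega^4}. \tag{11}$$

For $\sigma=0.3$ and $\omega=1$ this gives $\ell\approx77$, against a wavelength of $6$.

The Born series cannot establish Eq. (10). Near grazing incidence all its terms are of the same order, and interface resonances can make $G$ arbitrarily large. We therefore solve the problem with absorption, use that solution to count the resonances, and then remove the absorption.

### A. Notation

Constants $C$ depend only on $m$, $\omega_1$ and $c$. "Eventually" and $\overline\lim$ refer to $N\to\infty$ followed by $\sigma\omega\to0$, uniformly in the range of the theorem. Every step also applies to $\xi=\infty$. Put

$$\tau(X)=\frac{\mathbb E\operatorname{Tr}X}{N^n\sigma^2\omega^{n+2}},\qquad d\mu=\frac{dk}{(2\pi)^n\sigma^2\omega^{n+2}} .$$

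The set $\{|\lambda-\omega^2|\le a\}$ has volume at most $C\omega^{n-2}a$. Therefore

$$\mu\{|\delta|\le a\}\le Ca. \tag{12}$$

For large $N$ the same bound holds for $\tau(1_{|\delta|\le a})$, for all $a\ge1$.

We use the singular value function $s_v(X)=\inf\{a:\tau(1_{|X|>a})\le v\}$. It satisfies [12]

$$s_{v+v'}(XY)\le s_v(X)s_{v'}(Y),\qquad s_{v+v'}(X+Y)\le s_v(X)+s_{v'}(Y),\qquad|\tau(X)|\le\int_0^\infty s_v(X)\,dv .$$

### B. The absorbing interface

Fix $\eta>0$ and $L$. Let $\bar k$ be the point of $\mathcal K$ nearest to $k$. We claim that

$$\mathbb E\langle k|G_\eta|k\rangle-\mathcal G_\eta\big(\delta(k),\ell(\bar k)/\xi\big)\to0\quad\text{uniformly on }|\delta(k)|\le L^2. \tag{13}$$

On random waves $e^{ik\cdot j}e^{ij\cdot D/\xi}\Psi$, with $\Psi\in\mathcal H$, the masses act as $\chi_0$ and a lattice shift by $e$ acts as $e^{i(k+D/\xi)\cdot e}$. The operator $G_\eta$ is a norm limit, uniformly in $N$, of polynomials in $\chi$ and lattice shifts. To see this, replace $\zeta$ by its Fejér means and expand the resolvent about a distant point of the imaginary axis. For each polynomial, the sites near the boundary are a vanishing fraction of the total. As $N\to\infty$, the average in Eq. (13) thus becomes

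$$\big\langle1,(\zeta(k+D/\xi)-\chi_0-i\eta)^{-1}1\big\rangle .$$

Since $1/(\varepsilon\xi)\le\sigma\omega/c$, Taylor's formula gives

$$\delta(k+p/\xi)=\delta(k)+\nabla\delta(k)\cdot p/\xi+O(\sigma^2\omega^2|p|^2). \tag{14}$$

On $|\delta|\le L^2$ we have $|k-\bar k|=o(\omega)$, and so $\nabla\delta(k)=\ell(\bar k)+o(|\ell|)$.

By compactness it suffices to consider sequences with $\delta(k)\to\delta$ and $\ell(\bar k)/\xi\to b$. The spectral theorem then shows that $g'=(\zeta(k+D/\xi)-i\eta)^{-1}$ converges strongly to $g''=(\sqrt{\delta+b\cdot D}-i\eta)^{-1}$. The corresponding resolvents $G'$ and $G''$, with $\chi_0$ included, are bounded by $1/\eta$ and satisfy

$$G'-G''=(1+G'\chi_0)(g'-g'')(1+\chi_0G'').$$

They therefore converge strongly as well. The same argument shows that $\mathcal G_\eta$ is continuous in $(\delta,b)$, and Eq. (13) follows.

### C. Counting resonances

The function $\mathcal G_\eta(\delta,b)$ extends to a bounded analytic function on $\operatorname{Im}\delta<0$, with $\operatorname{Im}\mathcal G_\eta\ge0$. At $\delta=-4im^2$ the Neumann series gives $|\mathcal G_\eta|\le1/m$. By Poisson's formula, $\int\operatorname{Im}\mathcal G_\eta\,d\delta$ over any fixed interval is then bounded uniformly in $\eta$ and $b$.

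Let $Q_0$ project on $|\zeta|\le2m+2$. Equation (13) and the coarea formula give

$$\overline\lim\ \tau(Q_0\operatorname{Im}G_\theta)\le C\qquad\text{for every }\theta>0. \tag{15}$$

Suppose that $\zeta-\chi$ has $\nu$ singular values below $\theta\le1$, and let $\psi$ lie in the span of their singular vectors. Then $\|\zeta\psi\|\le(m+1)\|\psi\|$, so $\|Q_0\psi\|^2\ge\frac34\|\psi\|^2$. Also $\|G_\theta^{-1}\psi\|\le2\theta\|\psi\|$.

Thus $Q_0G_\theta$ has at least $\nu$ singular values whose square is at least $3/(16\theta^2)$. By Eq. (5),

$$\nu\le\tfrac{16}3\theta^2\operatorname{Tr}Q_0G_\theta G_\theta^\dagger\le\tfrac{16}3\theta\operatorname{Tr}Q_0\operatorname{Im}G_\theta .$$

Together with Eq. (15), this gives $\overline\lim\,\tau(1_{|G|>1/\theta})\le C\theta$.

For $a\ge m$ we have $\|(\zeta-\chi)\psi\|\ge a\|\psi\|$ on the channels with $|\zeta|>2a$. By Eq. (12), $\tau(1_{|G|>1/a})\le Ca^2$. Combining the two bounds, for each $v_0>0$ we have eventually

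$$s_v(G)\le C(v_0)\,v^{-1/2}\qquad\text{for all }v\ge v_0. \tag{16}$$

### D. Incidence near grazing

Let $Q$ project on the open channels with $|\zeta|\le L$, where $L\ge2$. The resolvent identity gives

$$Q(t-t_\eta)Q=-\eta\,QB\,G\,G_\eta BQ .$$

By Eq. (6), its singular values are at most $\min\{2,(L\eta)^{1/2}s_v(G)\}$. They vanish for $v>CL^2$. Hence

$$\overline\lim\,|\tau(Q(t-t_\eta))|\le2v_0+C(v_0)L^{3/2}\eta^{1/2}. \tag{17}$$

The right side is made arbitrarily small by choosing first $v_0$ and then $\eta$.

Now apply Eq. (13) to $\operatorname{Re}t_\eta=B(\operatorname{Im}G_\eta)B$, using $dk=d\mathcal K\,d\delta/|\nabla\delta|$. The channels $Q$ contribute to $\mathcal T_\infty-\mathcal T_\xi$ the integral in Eq. (10), with $I(\,\cdot\,;L,\eta)$ in place of $f$. In units of $\sigma^2\omega^{n+2}$, the $\overline\lim$ of the error is at most some $e(L,\eta)$ which tends to zero with $\eta$.

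### E. Incidence away from grazing

Put $Q'=P-Q$ and $h_L=|\zeta|^{-1}1_{\delta<-L^2}$. The identity $\zeta G\zeta=\zeta+\chi+\chi G\chi$ gives

$$Q'(1-\operatorname{Re}t)Q'=h_L^{1/2}\chi(\operatorname{Im}G)\chi h_L^{1/2}. \tag{18}$$

This operator lies between $0$ and $1$. We compare $G$ with $g=\zeta^{-1}1_{|\zeta|>1}$, for which

$$\operatorname{Im}g=h_1,\qquad G-g=1_{|\zeta|\le1}G+g\chi G .$$

By Eq. (12), both $g$ and $1_{|\zeta|\le1}$ have $s_v\le Cv^{-1/2}$, while $s_v(h_L^{1/2})\le C\min\{L^{-1/2},v^{-1/4}\}$.

Let $Z=h_L^{1/2}\chi\operatorname{Im}(G-g)\chi h_L^{1/2}$. Equation (18) gives $\|Z\|\le1+m^2$. Equation (16) gives, eventually,

$$s_v(Z)\le C(v_0)\,v^{-1}\min\{L^{-1},v^{-1/2}\}\qquad(v\ge v_0).$$

Therefore

$$\overline\lim\,|\tau(Z)|\le(1+m^2)v_0+C(v_0)\frac{1+\ln L}{L}. \tag{19}$$

The remaining part of the trace of Eq. (18) is $\tau(h_L\chi h_1\chi)$. Approximating $h_L$ and $h_1$ in mean square by trigonometric polynomials shows that, as $N\to\infty$, it tends to

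$$\int S(dp)\int h_L(k)\,h_1(k+p/\xi)\,d\mu(k). \tag{20}$$

We compare this with its value at $\xi=\infty$. For open $k$, Eq. (14) gives $|\delta(k+p/\xi)-\delta(k)|\le\Delta$, where $\Delta=C(1+|p|)^2\ge1$.

Where $|\delta|>\max\{L^2,2\Delta\}$, the shift changes $h_1$ by at most $C\Delta|\delta|^{-3/2}$. Where $L^2<|\delta|\le2\Delta$, the shifted point has $|\delta|\le3\Delta$, and we use the Cauchy–Schwarz inequality. By Eq. (12), the inner integral in Eq. (20) thus changes by at most

$$C\min\{1,\Delta/L^2\}+C\ln(3\Delta)\,1_{2\Delta>L^2}.$$

By Eq. (2) and dominated convergence, the average of this bound over $S$ vanishes as $L\to\infty$. With Eq. (19), the channels $Q'$ contribute at most $e(L)$ to $\mathcal T_\infty-\mathcal T_\xi$, in the same units and in the sense of $\overline\lim$, where $e(L)\to0$.

### F. Existence of the limit

Apply Secs. IV D and IV E with $n=1$, $\omega=1$ and $\xi=|\ell|/|b|$ to the section of $\chi$ along $b$. The main term is then a fixed positive multiple of $I(b;L,\eta)$.

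The exact contribution of $Q$ does not depend on $\eta$, so $I$ satisfies the Cauchy criterion as $\eta\to0$. The exact total does not depend on $L$, so the resulting limit satisfies the Cauchy criterion as $L\to\infty$. The errors $e(L,\eta)$ and $e(L)$ can be chosen uniformly for bounded $b$, since a section inherits the bound $m$ and its spectral variable is at most $|p|$ in modulus.

Thus $I\to f$ uniformly on bounded sets. Taking $\eta\to0$ and then $L\to\infty$ in Secs. IV D and IV E proves Theorem 1. ∎

## V. Transmittance of a mosaic with finite grains

We now let $\chi$ be a Poisson mosaic. For $n=1$ the grain boundaries are Poisson points of unit density. For $n=2$ they are isotropic Poisson lines, crossing any fixed line with unit density. The grains carry independent, identically distributed values of $\chi$.

Every line section is a reversible Markov process, which at unit rate jumps to an independent value [13]. The covariance is $e^{-|y|}$, so Eq. (2) holds. The function $f$ depends only on $|b|$, which we write as $b$.

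**Theorem 2.** *Let $\Sigma(z)=z-1/\mathbb E[(z-\chi)^{-1}]$. For the Poisson mosaic,*

$$f(b)=\int_0^\infty\left\{\mathbb E\,\frac{y}{y+\chi^2}-\operatorname{Re}\frac{\sqrt{-y}}{\sqrt{-y}-\Sigma\big(\sqrt{-y-ib}\,\big)}\right\}dy. \tag{21}$$

The derivation rests on the fact that grazing waves propagate only forwards. This lets us adapt the exact averaging of differential equations with Markov coefficients [14] to the half derivative in Eq. (8).

*Proof.* Let $\mathcal H_-$ consist of the functionals of the section on $y\le0$. Let $E_0$ be the conditional expectation given $\chi(0)$, and let $\Pi$ project on constants. The space $\mathcal H_-$ is invariant under $\chi_0$ and under $e^{-iyD}$ for $y\ge0$. On it, the Markov property gives

$$E_0e^{-iyD}=e^{-y(1-\Pi)}E_0 .$$

Integrating against $e^{-y}$ gives $E_0(1+iD)^{-1}=(2-\Pi)^{-1}E_0$.

The function $(\sqrt{\delta+bp}-i\eta)^{-1}$ is analytic for $\operatorname{Im}p<0$ and continuous up to the boundary, including infinity. It is therefore a uniform limit of polynomials in $(1+ip)^{-1}$. Hence it preserves $\mathcal H_-$ when evaluated at $D$, and commuting it through $E_0$ replaces $D$ by $-i(1-\Pi)$.

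For $\eta>m$ we do this in each term of the Neumann series of Eq. (8). With $z=\sqrt{\delta-ib}$, the result is

$$\mathcal G_\eta=\Big\langle1,\big(z-i\eta-\chi_0+(\sqrt\delta-z)\Pi\big)^{-1}1\Big\rangle=\frac1{\sqrt\delta-i\eta-\Sigma(z-i\eta)}. \tag{22}$$

The second equality holds because $\Pi$ has rank one. Analytic continuation extends Eq. (22) to all $\eta>0$.

The Cauchy–Schwarz inequality gives $\operatorname{Im}\Sigma\ge0$ in the lower half-plane. At $\delta=-y$ the denominator therefore has modulus at least $\sqrt y$. Dominated convergence allows $\eta\to0$ in Eq. (9), which gives Eq. (21). ∎

Consider next two species, with the heavy one covering a fraction $\phi\in(0,1)$ of the interface. The two values of $\chi$ have product $-1$ and sum

$$\kappa=\frac{1-2\phi}{\sqrt{\phi(1-\phi)}},$$

so $\Sigma(z)=1/(z-\kappa)$. Put $y=u^2$ and $\rho=(u^2+ib)^{1/2}$, with the principal root. Equation (21) becomes

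$$f(b)=\operatorname{Re}\int_0^\infty\Big(\frac1{W_b}-\frac1{W_0}\Big)2u\,du,\qquad W_b=1+u\rho-i\kappa u. \tag{23}$$

**Theorem 3.** *The function (23) has the following properties.*

*(i) As $b\to0$, $f(b)=\pi\phi(1-\phi)(1-2\phi)\,b+o(b)$.*

*(ii) As $b\to\infty$, $f(b)=-\ln b+O(1)$.*

*(iii) If $\phi\ge\frac12$, then $f$ is strictly decreasing. If $\phi<\frac12$, it has a positive maximum at a finite $b>0$.*

*(iv) For $\phi=\frac12$,*

$$f(b)=\ln\frac4b-\frac{\operatorname{arccosh}(2/b)}{\sqrt{1-b^2/4}}, \tag{24}$$

*continued analytically to $b\ge2$.*

*Proof.* (i) Since $\operatorname{Re}\rho\ge u$, we have $\operatorname{Re}W_b\ge1+u^2$. We may therefore differentiate under the integral for all $b\ge0$:

$$f'(b)=\operatorname{Im}\int_0^\infty\frac{u^2\,du}{\rho\,W_b^2}. \tag{25}$$

At $b=0$ the substitution $w=u-1/u$ gives

$$f'(0)=\int_0^\infty\frac{2\kappa u^2(1+u^2)\,du}{[(1+u^2)^2+\kappa^2u^2]^2}=\int_{-\infty}^\infty\frac{2\kappa\,dw}{(w^2+4+\kappa^2)^2}=\frac{\pi\kappa}{(4+\kappa^2)^{3/2}} .$$

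This is the stated coefficient, because $4+\kappa^2=1/[\phi(1-\phi)]$.

(ii) For $u\ge\sqrt b$ we have $|W_b^{-1}-W_0^{-1}|\le b/(2u^4)$. For $u\le\sqrt b$ we have $|W_b|\ge u(b/2)^{1/2}$. These give bounded contributions to Eq. (23). What remains is

$$-\operatorname{Re}\int_0^{\sqrt b}\frac{2u\,du}{W_0}=-\mathbb E\big[\chi^2\ln(1+b/\chi^2)\big]=-\ln b+O(1).$$

(iii) The case $\phi<\frac12$ follows from (i) and (ii). Let $\kappa\le0$ and $b>0$. For $0\le\arg u\le\pi/4$, the three terms of $W_b$ have arguments in $[0,3\pi/4]$, and $|\rho|\ge|u|$. Hence $|W_b|\ge(1+|u|^2)\cos(3\pi/8)$, and we may rotate Eq. (25) to the ray $u=re^{i\pi/4}$:

$$f'(b)=\int_0^\infty\frac r{(r^2+b)^{1/2}}\;r\operatorname{Re}W_b^{-2}\,dr .$$

On this ray $W_b=1-Y+i(X+Y)$, with $X=r(r^2+b)^{1/2}$ and $Y=|\kappa|r/\sqrt2$. Thus

$$\operatorname{Re}W_b^{-2}=\frac{(1+X)(1-X-2Y)}{|W_b|^4}.$$

This changes sign exactly once, from positive to negative, at some $r_*$. The factor $r/(r^2+b)^{1/2}$ is increasing. Freezing it at $r_*$ and rotating back to the real axis gives

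$$f'(b)\le\frac{r_*}{(r_*^2+b)^{1/2}}\operatorname{Im}\int_0^\infty\frac{u\,du}{W_b^2}<0 .$$

The last inequality holds because $W_b$ lies in the open first quadrant for $u>0$.

(iv) Here $W_b=1+w$ with $w=[y(y+ib)]^{1/2}$. Write

$$\frac1{1+w}=\frac1w-\frac1{w(1+w)} .$$

Up to $y=L^2$, the first term has integral with real part $\ln(4L^2/b)+o(1)$. The term $1/W_0$ contributes $-\ln L^2+o(1)$. In the remaining integral, rotate to $y=\frac{ib}2(\cosh\theta-1)$, where $w=\frac{ib}2\sinh\theta$ and $dy=w\,d\theta$. This gives

$$f(b)=\ln\frac4b-\int_0^\infty\frac{d\theta}{1+\frac14b^2\sinh^2\theta},$$

and the substitution $\tanh\theta$ yields Eq. (24). ∎

To translate these properties into transmittances, write $\xi=x/(\sigma^2\omega^3)$ with $x$ fixed. On $\mathcal K$, the ratio $|\ell|/\xi$ lies between two positive constants times $1/x$. Theorems 1 and 3 then give the following, on both lattices and for all sufficiently small $\sigma\omega$.

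1. If $\phi\ge\frac12$ and $x_1<x_2\le\infty$, the interface with the smaller grains transmits strictly more. This proves the trend of Ref. [5] for these interfaces.

2. If $\phi<\frac12$, the transmittance is above the mosaic value for small $x$ and below it for large $x$, and it approaches that value as $x\to\infty$. Over part of the range, reducing the correlation length therefore *reduces* the transmittance.

3. On the square lattice, heavy–light boundaries have density $2\phi(1-\phi)/\xi$. By Eq. (11) and property (i), each removes $(1-2\phi)/2$ of a channel from the transmission, in the limit $\sigma\omega\to0$ followed by $\xi/\ell\to\infty$. This number does not depend on the frequency or on the mass contrast.

4. The mosaic model is not accurate to order $\sigma^2\omega^2$ in $\langle T\rangle$ merely because $\xi$ exceeds the wavelength. That accuracy is reached for $\xi\gg\ell$.

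Mosaics with fractions $\phi$ and $1-\phi$ have the same covariance and the same value of Eq. (7), yet their corrections at large $\xi$ have opposite signs. No theory built on the covariance alone, including lowest-order perturbation theory, can reproduce this. Physically, the asymmetry is present because a heavy layer binds an interface mode, at $\zeta=\chi>0$, while a light layer binds none at these frequencies.

## VI. Summary

For a plane of random masses in a scalar lattice, we have derived the leading correction to the mosaic model, including all orders of multiple scattering. It is a function of $\ell/\xi$, given in general by Eqs. (8)–(10) and for a Poisson mosaic by Eq. (21). For two species, the transmittance in this regime increases monotonically with decreasing correlation length exactly when the heavy atoms are not in the minority.

The trend found in Ref. [5] for a symmetric mass distribution is therefore not generic. It can fail at arbitrarily weak disorder and arbitrarily low frequency.

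The results require $\sigma\omega\to0$ with $\xi$ at least of order $\ell$, and we have not bounded the rate of convergence. Theorem 1 covers a clipped Gaussian field, but we have not decided whether its scaling function is monotone. Vector lattices and dissimilar leads are not treated.
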